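\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}

\newcommand\AND{\quad\text{and}\quad}
\newcommand\ep{\varepsilon}
\newcommand\epb{\boldsymbol{\varepsilon}}
\newcommand\Ex{\mathsf{E}}
\newcommand\Ll{\mathcal{L}}
\newcommand\N{\mathbb N}
\newcommand\Prob{\mathsf{Pr}}
\newcommand\R{\mathbb R}
\newcommand\Xx{\mathcal{X}}
\newcommand\Z{\mathbb Z}
\newcommand\RE{\operatorname{Re}}
\newcommand\lev{\text{level}}
\newcommand\subsec[1]{\medskip\noindent\textbf{#1}\par\nopagebreak\smallskip\noindent}

\numberwithin{equation}{section}
\newtheoremstyle{mythm}{9pt}{9pt}{\itshape}{0pt}{\bfseries}{}{ }
  {\thmnumber{(#2)}\thmname{ #1}\thmnote{ #3}}
\newtheoremstyle{mydef}{9pt}{9pt}{\normalfont}{0pt}{\bfseries}{}{ }
  {\thmnumber{(#2)}\thmname{ #1}\thmnote{ #3}}
\theoremstyle{mythm}
\newtheorem{thm}[equation]{Theorem.}
\newtheorem{pro}[equation]{Proposition.}
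\newtheorem{lem}[equation]{Lemma.}
\newtheorem{cor}[equation]{Corollary.}
\theoremstyle{mydef}
\newtheorem{dfn}[equation]{Definition.}
\newtheorem{exa}[equation]{Example.}

\begin{document}
\title[Null recurrence of reflected random walk]
{Null recurrence of multidimensional random walk with reflections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Reflected random walk in an orthant is known to be recurrent when all coordinates of its steps have finite positive mean. We allow $d\ge2$ of the means to be $+\infty$, with arbitrary dependence. A finite moment $\Ex(Y/\log^\gamma Y)$ in each coordinate guarantees recurrence if and only if $\gamma<\gamma_d$, where $\gamma_d$ is explicit, $\gamma_2=4$ and $\gamma_d\downarrow1$. For $d\le1$, with any number of non-reflected coordinates, we give a necessary and sufficient condition for recurrence.
\end{abstract}

\maketitle

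\section{Introduction}\label{sec:intro}

Let $(Y_n,V_n)_{n\ge1}$ be independent random vectors with common law $\mu$ on $\R^r\times\R^s$, and let $(S_n,Z_n)$ be their partial sums. Reflected random walk (RRW) with $r$ reflecting and $s$ free coordinates is the process $(X_n^x,Z_n)$, where
\begin{equation}\label{eq:process}
X_0^x=x\in\R_+^r\AND X_n^x=|X_{n-1}^x-Y_n|,
\end{equation}
the absolute value being taken in each coordinate. We write $X_n=X_n^0$, denote coordinates by a second index, and always assume $\Prob[Y_{1,i}>0]>0$ for all $i$. Throughout, $\|\cdot\|$ is the maximum norm and $B_a$ is the closed ball of radius $a$ around $0$. The process is \emph{recurrent} if some ball is a.s.\ visited infinitely often, and \emph{transient} if it tends to infinity a.s. We are mostly concerned with steps that push towards the origin:
\begin{equation}\label{eq:drift}
\Ex(Y_{1,i}^-)<\Ex(Y_{1,i}^+)\le\infty\quad(i=1,\dots,r),\qquad
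d=\#\{i:\Ex(Y_{1,i}^+)=\infty\}.
\end{equation}
Under \eqref{eq:drift}, a single coordinate is positive recurrent precisely when its mean is finite. It is still recurrent when $\Ex\sqrt{Y_{1,i}^+}<\infty$, by results of {\sc Smirnov} and of {\sc Peign\'e and Woess}; see \cite[(3.11), (3.12)]{KW}.

The main theorem of {\sc Kloas and Woess}~\cite[Theorem 4.3]{KW}, which extends work of {\sc Peign\'e}~\cite{Pe}, is the case $d=0$, $s=0$. However the coordinates depend on each other, the process is then positive recurrent, with a unique invariant probability on each parity class. Their Theorem 5.1 adds $s\le2$ centred free coordinates with a finite moment of order $s$. They leave two problems open: recurrence when reflecting coordinates are only null recurrent, and in particular general criteria for $r=s=1$.

Later work deals mostly with the Lindley process, in which negative coordinates are reset to $0$; see {\sc Cygan and Kloas}~\cite{CK}, {\sc Peign\'e and Woess}~\cite{PW21} and, for the associated exit times, {\sc Nguyen and Wachtel}~\cite{NW}. The results of \cite{PW21} carry over to RRW with steps bounded above. For such steps in the centred planar case, {\sc da Costa, Menshikov and Wade}~\cite{CMW} also estimate passage times. Large positive steps help the Lindley process, but they throw RRW far away from the origin, and these papers do not cover RRW with infinite means.

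After preparations in \S\ref{sec:rec} and \S\ref{sec:stacks}, we prove our main result in \S\ref{sec:all}. Theorem \ref{thm:main} determines how far the first moment in the theorem of Kloas and Woess can be weakened without losing recurrence. For $d\ge2$, the condition
\begin{equation}\label{eq:moment}
\Ex\Bigl(Y_{1,i}^+\big/\log^\gamma(e+Y_{1,i}^+)\Bigr)<\infty\qquad(i=1,\dots,r)
\end{equation}
guarantees recurrence if and only if $\gamma<\gamma_d$, where
\begin{equation}\label{eq:gamma}
\gamma_d=\min_{q>1}F_d(q),\qquad
F_d(q)=\sum_{j\ge0}q^{1-\lfloor jd/2\rfloor}=\frac{q+q^{1-\lfloor d/2\rfloor}}{1-q^{-d}}\,.
\end{equation}
Thus $\gamma_2=4$, $\gamma_3\approx3.379$, and $\gamma_d=(1+\frac2d)(1+\frac d2)^{2/d}$ for even $d$. In particular, a recurrent RRW may have any number of null recurrent coordinates. On the other hand, the square root condition has no analogue for $d\ge2$: even moments of all orders below $1$ are not enough.

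In \S\ref{sec:free} we admit free coordinates. For $d\le1$, Theorem \ref{thm:delete} shows that the positive recurrent coordinates can be discarded, which removes the moment assumption from \cite[Theorem 5.1]{KW}. Theorem \ref{thm:criterion} is a necessary and sufficient condition for $r=1$, any $s$ and any $\mu$, and so answers the second problem above. We do not classify the case $r\ge2$ when \eqref{eq:drift} fails; Example \ref{ex:centred} shows that Theorem \ref{thm:delete} is false there.

\section{Preliminaries on recurrence}\label{sec:rec}

Since $\|X_n^x-X_n^y\|\le\|x-y\|$, recurrence and transience do not depend on the starting point. Put
$$
G(a)=\sum_{n\ge0}\Prob\bigl[\|X_n\|\le a,\ \|Z_n\|\le a\bigr].
$$
Stopping at the first visit, we obtain for every $w\in\R^s$
\begin{equation}\label{eq:max}
\sum_{n\ge0}\Prob\bigl[\|X_n\|\le a,\ \|Z_n-w\|\le a\bigr]\le G(2a).
\end{equation}

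\begin{lem}\label{lem:dich}
Fix $x\in\R_+^r$ and let $K(w,a)=(x+B_a)\times(w+B_a)$. Suppose that with positive probability, $(X_n^x,Z_n)$ visits $K(0,2a)$ only finitely often. Then for every $w$, its expected number of visits to $K(w,a)$ is finite.

In particular, the process is recurrent if $G(a)=\infty$ for some $a$, and transient otherwise.
\end{lem}

\begin{proof}
There are $n_0$ and $\delta>0$ such that with probability $\delta$, there is no visit to $K(0,2a)$ at times $\ge n_0$. By the contraction property, each visit to $K(w,a)$ then has conditional probability at least $\delta$ of being followed by no such visit $n_0$ or more steps later. At most $n_0$ visits have this property, so the expected number of visits is at most $n_0/\delta$. For the last statement, take $x=0$, $w=0$ and use the Borel--Cantelli lemma.
\end{proof}

Our notion of recurrence implies the finer one of \cite{KW}. As in that paper, rescale each lattice coordinate of $Y_1$ so that its support generates $\Z$, and restrict that coordinate of $x$ to $\N_0$. Let $\Xx_{\epb}$ be the set of states whose lattice coordinates have the parity vector $\epb$. The parity vector of $X_n^x$ is a random walk on a finite group. Each of its irreducible classes gives a \emph{parity class} $\Xx^{(j)}$, the union of the corresponding sets $\Xx_{\epb}$. Without lattice coordinates there is just one class.

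We use two known facts. First, if all coordinates are recurrent, then $\|X_n^x-X_n^y\|\to0$ a.s.\ for $x,y\in\Xx_{\epb}$ \cite[(4.1)]{KW}. Second, consider a non-transient Markov chain which arises by composing i.i.d.\ contractions of a proper metric space, and whose trajectories from any two points approach each other a.s. By {\sc Benda}~\cite{Be}, see \cite[\S2]{PW11}, it has a non-zero invariant Radon measure, every excessive Radon measure is a multiple of it, and its support is a.s.\ the set of accumulation points of each trajectory.

\begin{pro}\label{pro:top}
Suppose that the process is recurrent. Then $(X_n^x)$ has an invariant Radon measure $\nu^{(j)}$ on each $\Xx^{(j)}$, unique up to a constant factor. Its support $\Ll^{(j)}$ is a.s.\ the set of accumulation points of $(X_n^x)$, for any $x\in\Xx^{(j)}$. If $x\in\Ll^{(j)}$, then $(X_n^x,Z_n)$ a.s.\ returns infinitely often to each neighbourhood of $(x,0)$.
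\end{pro}

\begin{proof}
Let $\Xx_{\epb}\subset\Xx^{(j)}$. There are $n_0,b,\delta>0$ such that from any point of $\Xx^{(j)}$, with probability at least $\delta$ the walk enters $\Xx_{\epb}$ within $n_0$ steps, having moved by at most $b$. So the chain induced on $\Xx_{\epb}$ is not transient, and the two facts apply to it. Let $\nu_{\epb}$ be its invariant measure and $\tau$ the return time to $\Xx_{\epb}$. Then
$$
\nu^{(j)}(A)=\int\sum_{n\ge0}\Prob[X_n^x\in A,\ \tau>n]\,d\nu_{\epb}(x)
$$
is invariant and coincides with $\nu_{\epb}$ on $\Xx_{\epb}$. Invariance gives $\delta\,\nu^{(j)}(B_a)\le(n_0+1)\,\nu_{\epb}(B_{a+b})<\infty$.

Let $\nu$ be any invariant Radon measure on $\Xx^{(j)}$. Decomposing by the last visit to $\Xx_{\epb}$ shows that its restriction to $\Xx_{\epb}$ is excessive for the induced chain, hence equal to some $c\,\nu_{\epb}$, and that $\nu\ge c\,\nu^{(j)}$. The difference is invariant and vanishes on $\Xx_{\epb}$, so it is zero. As this holds for each $\Xx_{\epb}\subset\Xx^{(j)}$, the statement on the support follows too.

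Finally, let $x\in\Ll^{(j)}$ and $\eta>0$. Some ball $B_a$ is visited infinitely often by $(X_n^x,Z_n)$. By compactness and the contraction property, from every point of $\Xx^{(j)}\cap B_a$ the walk reaches $x+B_\eta$ with probability bounded below, using boundedly many bounded steps. Hence some $K(w,\eta)$ has an infinite expected number of visits. By Lemma \ref{lem:dich}, $K(0,2\eta)$ is a.s.\ visited infinitely often.
\end{proof}

For $x\ge0$ we have $x-y\le|x-y|\le\max\{x-y,\,y^+\}$. By induction,
\begin{equation}\label{eq:bounds}
\max_{0\le k\le n}(S_{k,i}-S_{n,i})\le X_{n,i}^x\le
\max\Bigl\{x_i-S_{n,i}\,,\ \max_{1\le k\le n}\bigl(Y_{k,i}^+-(S_{n,i}-S_{k,i})\bigr)\Bigr\}.
\end{equation}
The right hand side is a random exchange process; compare with {\sc Zerner}~\cite{Ze}. We shall also use that $|X_{n,i}^x-X_{n-1,i}^x|\le|Y_{n,i}|$.

\section{A construction from two stacks}\label{sec:stacks}

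The upper bound in \eqref{eq:bounds} is small only in the absence of recent large steps. One coordinate can be freed from this restriction. The device for this underlies the recurrence criterion of {\sc Kemperman}~\cite{Ke} for the oscillating random walk; see also {\sc Br\'emont}~\cite{Br}.

Take two independent copies $(Y'_k,V'_k)$ and $(Y''_k,V''_k)$ of the sequence of steps, called \emph{stacks}, with partial sums $(S'_k,Z'_k)$ and $(S''_k,Z''_k)$. We read them as follows. When $m$ vectors of the first stack and $n$ of the second have been read, put
$$
W=x_1-S'_{m,1}+S''_{n,1}\,.
$$
Read the next vector of the first stack if $W\ge0$, and of the second if $W<0$. At any time, the unread parts of the stacks are independent of the past and distributed like the original stacks. So the vectors read are i.i.d.\ with law $\mu$, and we use them as the steps of our process. When the counters are at $(m,n)$, we have $X^x_{m+n,1}=|W|$ and $Z_{m+n}=Z'_m+Z''_n$.

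\begin{dfn}\label{def:reg}
Let $b,c_1,\dots,c_r>0$. A finite or infinite sequence $y_1,y_2,\dots$ in $\R^r$ is \emph{regular} if for all $k$,
$$
y_{1,i}+\dots+y_{k,i}\ge c_ik-b\quad(1\le i\le r)\AND y_{k,i}\le c_i(k-1)+b\quad(2\le i\le r).
$$
\end{dfn}

Note that there is no upper bound on the first coordinate.

\begin{lem}\label{lem:merge}
Suppose that $|x_1-S'_{m,1}+S''_{n,1}|\le b$, and that the reversed sequences $Y'_m,\dots,Y'_1$ and $Y''_n,\dots,Y''_1$ are regular. Put $L=2b/c_1$. Then at some time $T$ the counters are at $(m,n-j)$ or $(m-j,n)$ with $0\le j\le L$, and
$$
X^x_{T,1}\le2b,\qquad X^x_{T,i}\le3b+L(c_iL+b)+\bigl(x_i-c_i(m+n)\bigr)^+\quad(i\ge2).
$$
\end{lem}

\begin{proof}
Let $T$ be the first time when the rule asks for $Y'_{m+1}$ or $Y''_{n+1}$. In the first case the counters are at some $(m,n-j)$, and
$$
0\le W\le b-(S''_{n,1}-S''_{n-j,1})\le2b-c_1j.
$$
The second case is symmetric. Thus $j\le L$ and $X^x_{T,1}\le2b$.

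Let $i\ge2$, and append the $j$ unread vectors to the $T$ vectors read. In this list, the $k$-th last vector of either stack is followed by the last $k-1$ vectors of its own stack and by a final segment of the other one. Their $i$-th coordinates add up to at least $c_i(k-1)-2b$, while its own $i$-th coordinate is at most $c_i(k-1)+b$. The sum over the entire list is at least $c_i(m+n)-2b$. Removing the appended vectors lowers these sums by at most $L(c_iL+b)$. Now apply \eqref{eq:bounds}.
\end{proof}

\section{Reflection in all coordinates}\label{sec:all}

In this section $s=0$.

\begin{thm}\label{thm:main}
Let $d\ge2$, and let $\gamma_d$ be given by \eqref{eq:gamma}.
\\[3pt]
\emph{(a)} If $\mu$ satisfies \eqref{eq:drift}, and \eqref{eq:moment} for some $\gamma<\gamma_d$, then RRW is recurrent. Each parity class carries an invariant Radon measure which is unique up to a factor, and the walk is null recurrent on its support.
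\\[3pt]
\emph{(b)} There is a law on $\N_0^d$ which satisfies \eqref{eq:moment} with $\gamma=\gamma_d$, such that each coordinate of RRW is null recurrent, while RRW itself is transient.
\end{thm}

The constants $\gamma_d>1$ decrease to $1$. Together with Theorem \ref{thm:delete} for $d\le1$, this shows that \eqref{eq:drift} and \eqref{eq:moment} with $\gamma=1$ imply recurrence in all dimensions, and that no larger exponent does.

The proof compares truncated means on different scales. Coming back to the origin across a scale turns out to be costly only if \emph{two} truncated means grow strongly on that scale. Transience requires an unending supply of such scales, and $\gamma_d$ is the slowest growth rate which can provide them.

\subsec{A. Crossing one scale}
In parts A and C we assume the hypotheses of (a), with infinite means in the coordinates $1,\dots,d$. Constants $C$ depend only on $\mu$. By dominated convergence,
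$$
m_i(t):=\Ex(Y_{1,i}^+\wedge t)=o(\log^\gamma t)\quad\text{as }t\to\infty.
$$
Hence, for fixed $M$ and uniformly in $1\le n\le R^M$,
\begin{equation}\label{eq:size}
\Prob\Bigl[\sum_{k\le n}\|Y_k\|>nR\Bigr]\le\frac{\Ex(\|Y_1\|\wedge nR)}{R}\to0\quad\text{as }R\to\infty.
\end{equation}
By \eqref{eq:drift}, there is $\kappa\in(0,1)$ such that $(1-\kappa)m_i(R)-\Ex(Y_{1,i}^-)-\kappa\ge2\kappa\,m_i(R)$ for all $i$ and all large $R$. We set
$$
c_i=\kappa\,m_i(R)\AND b=R^3.
$$
The $c_i$ are bounded away from $0$ and are at most $R$.

\begin{lem}\label{lem:good}
Fix $M$. For large $R$, all $n\le R^M$ and all $I\subset\{1,\dots,r\}$, the conditions
\begin{itemize}
\item[(i)] $S_{k,i}\ge2c_ik-b$ for all $k\le n$ and $i\le r$,
\item[(ii)] $Y_{k,i}\le c_i(k-1)+b$ for all $k\le n$ and $i\in I$,
\item[(iii)] $\|Y_1\|+\dots+\|Y_n\|\le nR$
\end{itemize}
hold together with probability at least $\frac12\exp\bigl(-C\sum_{i\in I}m_i(R^{M+1})/m_i(R)\bigr)$.
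\end{lem}

\begin{proof}
Let $q_k$ be the probability that $Y_k$ violates (ii). For large $R$ we have $q_k\le1/2$, and
$$
\sum_{k\le n}q_k\le\sum_{i\in I}\sum_{k\le n}\Prob[Y_{1,i}>c_ik]\le\sum_{i\in I}\frac{m_i(R^{M+1})}{\kappa\,m_i(R)}=O(\log^\gamma R).
$$
Condition (ii) has probability at least $\exp(-2\sum q_k)$. So it suffices to show that given (ii), the probability of (i) and (iii) tends to $1$.

Given (ii), the steps are independent and have densities at most $2$ with respect to $\mu$. Thus (iii) follows as in \eqref{eq:size}.

For (i), first consider the unconditioned steps. Let $\xi_k=Y_{k,i}^+\wedge R$ and $\theta=\kappa/R$. Then $\Ex(e^{-\theta\xi_k})\le e^{-(1-\kappa)\theta m_i(R)}$. By the maximal inequality for positive supermartingales, with probability at least $1-e^{-\kappa R}$,
$$
\xi_1+\dots+\xi_k\ge(1-\kappa)m_i(R)\,k-R^2\quad\text{for all }k.
$$
By the law of large numbers, with probability tending to $1$ we have $\sum_{j\le k}Y_{j,i}^-\le(\Ex(Y_{1,i}^-)+\kappa)k+R$ for all $k$. On these two events, $\sum_{j\le k}(Y_{j,i}\wedge R)\ge2c_ik-2R^2$ for all $k$.

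Now replace each step which violates (ii) by an independent sample from its conditional law given (ii). The resulting sequence $(Y_k^*)$ has the conditioned law, and
$$
\Ex\sum_{k\le n}\bigl(Y_{k,i}\wedge R-Y^*_{k,i}\wedge R\bigr)^+\le\bigl(R+2\Ex(Y_{1,i}^-)\bigr)\sum_{k\le n}q_k=o(R^2).
$$
By Markov's inequality, $(Y_k^*)$ satisfies (i) with probability tending to $1$.
\end{proof}

Taking $I=\{1,\dots,r\}$, reversing the order of the steps and using \eqref{eq:bounds}, we get
\begin{equation}\label{eq:top}
\Prob\bigl[\|X_n\|\le2R^3\bigr]\ge\frac12\exp\Bigl(-C\sum_{i=1}^r\frac{m_i(R^{M+1})}{m_i(R)}\Bigr)\qquad(n\le R^M).
\end{equation}
If we accept the loss of a power of $R$, one term of the sum can be dropped. The values of the powers below are unimportant.

\begin{pro}\label{pro:scale}
Let $R$ be a large integer, $l\le d$ and $\|x\|\le R^{16}$. Then $(X_n^x)$ reaches $B_{R^8}$ within $R^{35}$ steps with probability at least
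$$
R^{-85}\exp\Bigl(-C\sum_{i\ne l}\frac{m_i(R^{35})}{m_i(R)}\Bigr).
$$
\end{pro}

\begin{proof}
We may assume $l=1$. Call a step \emph{small} if its norm is at most $a_0$. Here $a_0$ is fixed so that small steps have probability $p>0$ and non-constant first coordinate. Let $n_0=R^{32}$, $n_1=R^{34}$ and $n=n_0+n_1$. For a stack, let $E$ be the following event.
\begin{itemize}
\item The number $K$ of small vectors among the first $n_0$ is at least $pn_0/2$, and the norms of the other $n_0-K$ add up to at most $R^{33}$.
\item The next $n_1$ vectors, taken in reverse order, satisfy (i)--(iii) of Lemma \ref{lem:good} with $I=\{2,\dots,r\}$.
\end{itemize}
By that lemma and \eqref{eq:size}, $\Prob(E)\ge\frac14\exp\bigl(-C\sum_{i\ge2}m_i(R^{35})/m_i(R)\bigr)$. On $E$, the first $n_0$ vectors have total norm at most $2R^{33}\le c_i(n_1-n_0)$. Because of the factor $2$ in (i), the entire reversed sequence of $n$ vectors is therefore regular.

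Let $\Sigma$ be the sum of the first coordinates of these $n$ vectors, omitting the $K$ small ones among the first $n_0$. On $E$, the pair $(K,\lfloor\Sigma\rfloor)$ takes at most $R^{68}$ values. By the Cauchy--Schwarz inequality, with probability at least $\Prob(E)^2R^{-68}$ both stacks satisfy $E$ and have the same pair $(K,\lfloor\Sigma\rfloor)$.

This event is determined by the positions of the omitted vectors and the values of all the others. Given these, the omitted vectors contribute to $S'_{n,1}-S''_{n,1}$ a sum of $K$ i.i.d.\ bounded, symmetric, non-constant variables. We have $pR^{32}/2\le K\le R^{32}$ and $x_1\le R^{16}$. By the Berry--Esseen theorem, the sum lies within distance $R$ of $x_1$ with probability at least $cR^{-15}-CR^{-16}\ge R^{-16}$, where $c>0$.

In that case $|x_1-S'_{n,1}+S''_{n,1}|\le R+1\le b$, and Lemma \ref{lem:merge} applies. As $L=O(R^3)$ and $x_i\le2c_in$, it gives $\|X_T^x\|=O(R^7)$ at a time $T\le2n\le R^{35}$. The total probability is at least $\Prob(E)^2R^{-84}$.
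\end{proof}

\subsec{B. A scheduling inequality}
This part is deterministic. In the language of scheduling, jobs of increasing lengths $\lambda_k$ are each run on two out of $d$ machines. For even $d$, the constant $\gamma_d$ is the optimal acceleration ratio for contract algorithms on $d/2$ processors, and the idea of adding up the loads of the machines is taken from that subject; see {\sc Bernstein, Finkelstein and Zilberstein}~\cite{BFZ} and {\sc L\'opez-Ortiz, Angelopoulos and Hamel}~\cite{LAH}. The next lemma allows us to treat odd $d$ as well.

\begin{lem}\label{lem:order}
Let $P_1,\dots,P_d$ be two-element subsets of $\{1,\dots,d\}$. There is an enumeration $v_1,\dots,v_d$ of $\{1,\dots,d\}$ such that each $P_u$ meets $\{v_1,\dots,v_u\}$, and is contained in that set for all but at most $d/2$ values of $u$.
\end{lem}

\begin{proof}
We assign the places $1,\dots,d$ while reading $P_1,P_2,\dots$ in turn. At any moment, an element is \emph{placed}, \emph{free}, or a member of a \emph{waiting pair}, which holds one place for one of its two members. Some earlier places may be \emph{vacant}. Initially all elements are free.

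At step $u$, first dissolve each waiting pair which meets $P_u$: its place goes to a member lying in $P_u$, and its other member becomes free. Then proceed as follows.
\begin{itemize}
\item If both elements of $P_u$ are placed, leave place $u$ vacant.
\item If exactly one is placed, give place $u$ to the other.
\item If both are free and an earlier place is vacant, give them that place and place $u$.
\item Otherwise, $P_u$ becomes a waiting pair holding place $u$, and we call $u$ a \emph{miss}.
\end{itemize}
At the end, give the place of each waiting pair to one of its members, and fill the vacancies with the remaining elements. Then $P_u$ always meets $\{v_1,\dots,v_u\}$, and is contained in it unless $u$ is a miss.

Let $M$ be the number of misses, $u$ the last of them, and $w$ the number of waiting pairs after step $u$. By then, $M-w$ pairs have been dissolved, all in the $u-M$ steps which are not misses. A step dissolves at most two pairs, and if it dissolves two, it creates a vacancy. Since $u$ is a miss, each such vacancy has been filled, by a step of its own which dissolves no pair. Hence $M-w\le u-M$. The places $1,\dots,u$ are held by $u-w$ elements and $w$ disjoint pairs, so $u+w\le d$. Thus $2M\le d$.
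\end{proof}

\begin{pro}\label{pro:sched}
Let $0<\lambda_0<\lambda_1<\dots$, and let $P_1,P_2,\dots$ be two-element subsets of $\{1,\dots,d\}$. If
\begin{equation}\label{eq:load}
\sum_{1\le l\le k,\ i\in P_l}\lambda_l\le\gamma\,\lambda_{k-1}\qquad\text{for all }i\le d\text{ and }k\ge1,
\end{equation}
then $\gamma\ge\gamma_d$.
\end{pro}

\begin{proof}
Put $\Lambda_k=\lambda_1+\dots+\lambda_k$ and $d'=\lfloor d/2\rfloor$. For $k>d+1$, apply Lemma \ref{lem:order} to $P_k,P_{k-1},\dots,P_{k-d+1}$. Add the $d$ inequalities \eqref{eq:load} in which $(i,k)$ is replaced by $(v_u,\,k-u+1)$, $u=1,\dots,d$. On the left, each $\lambda_l$ with $l\le k$ occurs twice, except for at most $d'$ of them, which occur once. As $(\lambda_l)$ increases,
$$
\Lambda_k+\Lambda_{k-d'}\le\gamma\,(\Lambda_{k-1}-\Lambda_{k-d-1}).
$$
In particular, $q=\limsup\Lambda_k/\Lambda_{k-1}$ lies in $[1,\gamma]$. Divide by $\Lambda_{k-1}$, and let $k\to\infty$ along a subsequence which realises $q$. We get $q+q^{1-d'}\le\gamma(1-q^{-d})$. So $q>1$ and $\gamma\ge F_d(q)$.
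\end{proof}

\subsec{C. Recurrence}
\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
Let $R_j=2^{2^j}$ and $f_i(j)=\log_2m_i(R_j)$ for $i\le d$. Fix $j_0$ so that for $j\ge j_0$ we have $0\le f_i(j)\le\gamma j$, and Proposition \ref{pro:scale} applies to $R=R_j$. Let $D(j)$ be the \emph{second largest} of the $d$ numbers $f_i(j+6)-f_i(j)$. Choose for $l$ the index of the largest one. The $m_i$ with $i>d$ are bounded, so the proposition gives the following.
\begin{equation}\label{eq:step}
\begin{gathered}
\text{From any point of }B_{R_{j+1}^8}\text{ the walk reaches }B_{R_j^8}\text{ within }R_j^{35}\text{ steps}\\
\text{with probability at least }R_j^{-85}\exp\bigl(-C\,2^{D(j)}\bigr).
\end{gathered}
\end{equation}

Fix $M=2^h$ with $h\ge7$, and $\ep\in(0,1/4)$ with $(1+3\ep)\gamma<\gamma_d$. Call an integer $J$ \emph{quiet} if
$$
\sum_{i\le d}\bigl(f_i(J+h+1)-f_i(J-6)\bigr)\le J/2.
$$
For large $u$, every interval $[u,u+\ep u/2]$ contains a quiet integer. Otherwise $\sum_if_i$ would grow by an amount of order $u^2$ before $2u$, contrary to $f_i(j)\le\gamma j$.

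\smallskip
\noindent\emph{Claim.} There are infinitely many quiet $J$ with $D(j)\le(1-\ep)J$ for all $j_0\le j<J$.
\smallskip

Suppose not, and start with a large quiet $J_0$. Given $J_k$, let $t_k$ maximise $D$ on $[j_0,J_k)$, and put $\lambda_k=D(t_k)>(1-\ep)J_k$. Let $P_k$ consist of two indices $i$ with $f_i(t_k+6)-f_i(t_k)\ge\lambda_k$. Since $J_k$ is quiet and $\lambda_k>J_k/2$, we have $t_k+6<J_k$. Choose a quiet $J_{k+1}$ in $[(1+2\ep)\lambda_k,(1+3\ep)\lambda_k]$. As $(1-\ep)(1+2\ep)>1$, we get $J_{k+1}>J_k$ and $\lambda_{k+1}>\lambda_k$, and the latter forces $t_{k+1}\ge J_k$. Thus $[t_k,t_k+6]\subset[J_{k-1},J_k]$ for $k\ge1$, and
$$
\sum_{1\le l\le k,\ i\in P_l}\lambda_l\le f_i(J_k)\le\gamma J_k\le(1+3\ep)\gamma\,\lambda_{k-1}.
$$
This contradicts Proposition \ref{pro:sched} and proves the claim.

\smallskip
Take a large $J$ as in the claim, and put $R=R_J$, $N=R^M$ and $a=R_{j_0}^8$. Note that $\log_2R=2^J$. Since $J$ is quiet, \eqref{eq:top} gives
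$$
\Prob[X_n\in B_{R^8}]\ge\tfrac12\exp(-C\,2^{J/2})\ge R^{-1}\qquad(n\le N).
$$
Apply \eqref{eq:step} for $j=J-1,\dots,j_0$ and use $\prod_{j<J}R_j\le R$. From any point of $B_{R^8}$, the walk reaches $B_a$ in fewer than $R^{18}$ steps with probability at least
$$
R^{-85}\exp\bigl(-C\,J\,2^{(1-\ep)J}\bigr)\ge R^{-86}.
$$
Summing over $n\le N$ counts each visit to $B_a$ at most $R^{18}$ times. Therefore
\begin{equation}\label{eq:green}
\sum_{n\le2N}\Prob[X_n\in B_a]\ge NR^{-105}=N^{1-105/M}\quad\text{for infinitely many }N.
\end{equation}
As $M>105$, we have $G(a)=\infty$. Lemma \ref{lem:dich} and Proposition \ref{pro:top} apply. The invariant measures are infinite, because the first coordinate has no invariant probability.
\end{proof}

\subsec{D. Transience}
Kloas and Woess \cite[\S4]{KW} observed that for the two steps $(2,3)$ and $(3,2)$, the origin is not in the essential class. We use a variant of their example on infinitely many scales. Each scale keeps two coordinates away from the origin until the next scale takes over.

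\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
\emph{Step 1: the schedule.} Choose $q>1$ with $F_d(q)=\gamma_d$, and then $\bar q\in(1,q)$ with $F_d(\bar q)>\gamma_d$. Put $\lambda_k=q^k-\bar q^{\,k}$ and $P_k=\{2k-1,2k\}$ modulo $d$. If $i\in P_k$, then the $j$-th previous index $l$ with $i\in P_l$ is at most $k-\lfloor jd/2\rfloor$. Since $\lambda_l$ increases for $l\ge0$, the series in \eqref{eq:gamma} yields
\begin{equation}\label{eq:slack}
\sum_{1\le l\le k,\ i\in P_l}\lambda_l\le F_d(q)\,q^{k-1}-F_d(\bar q)\,\bar q^{\,k-1}+O(1)=\gamma_d\lambda_{k-1}-c\,\bar q^{\,k}+O(1)
\end{equation}
with $c>0$.

\smallskip
\emph{Step 2: the law.} Let
$$
p_k=\exp(-e^{\lambda_{k-1}})\AND N_k=\lceil e^{\lambda_k}\rceil.
$$
Fix $k_0\ge3$ with $\sum_{k\ge k_0}p_k\le1/2$ and $p_{k+1}\le p_k/2$ for $k\ge k_0$. A step has \emph{level} $k\ge k_0$ with probability $p_k$. With the remaining probability it has level $0$ and equals $(1,\dots,1)$. Once the lower levels are defined, put
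$$
M_{k,i}=\Ex(Y_{1,i}\,;\,\lev<k)\ge1/2\AND u_{k,i}=\lceil400\,N_kM_{k,i}/p_k\rceil.
$$
Let $P_k=\{i,i'\}$. A step of level $k$ has $i$-th coordinate $(4k^2+\xi)\,u_{k,i}$ and $i'$-th coordinate $(5k^2-\xi)\,u_{k,i'}$, where $\xi$ is uniform on $\{1,\dots,k^2\}$. Its other coordinates are $0$.

For $i\in P_k$ we have $400\le M_{k+1,i}/M_{k,i}\le Ck^2e^{\lambda_k}$, and otherwise $M_{k+1,i}=M_{k,i}$. So all means are infinite. The non-zero values of level $k$ exceed $1/p_k$. By \eqref{eq:slack}, the contribution of level $k$ to the expectation in \eqref{eq:moment}, with $\gamma=\gamma_d$, is at most
$$
M_{k+1,i}\,e^{-\gamma_d\lambda_{k-1}}\le\exp\bigl(-c\,\bar q^{\,k}+O(k\log k)\bigr).
$$
This is summable. In particular $\Ex\sqrt{Y_{1,i}}<\infty$, so each coordinate is null recurrent.

\smallskip
\emph{Step 3: typical behaviour at level $k$.} Fix $k$, and write $N=N_k$ and $K=k^2$. We look only at the two coordinates in $P_k$, measure them in the units $u_{k,i}$, and use the norm $\|\cdot\|_1$. The successive steps of level $k$ become i.i.d.\ vectors $y_1,y_2,\ldots\in[4K,5K]^2\cap\Z^2$ with coordinate sum $9K$.

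The steps of level $\ge k$ cut the sequence of lower steps into i.i.d.\ blocks. Let $g_0,g_1,\dots$ be the total norms of these blocks. For a step of level $<k$, put $\zeta=\sum_{i\in P_k}p_kY_{1,i}/M_{k,i}$, with $Y_{1,i}$ in the original units. The norm of the step is at most $\zeta/(400N)$. Non-zero values of one level in one coordinate differ by a factor of at most $5/4$, and each lower level has probability at least $2p_k$. Hence $\zeta\le2$. Also $\Ex(\zeta\,;\,\lev<k)=2p_k$. With $\bar p=\Prob[\lev\ge k]\ge p_k$, we get
$$
\Ex(e^{\zeta/8}\,;\,\lev<k)\le1-\bar p+p_k/2\le1-\bar p/2.
$$
Summing a geometric series gives $\Ex(e^{50Ng_j})\le2$. So the sum of $2N+1$ given consecutive $g_j$ exceeds $1/10$ with probability at most $2^{2N+1}e^{-5N}\le e^{-2N}$.

Let $\sigma_k$ be the time of the first step of level $\ge k$, and $H=\lceil k^2/p_{k+1}\rceil\le2k^2e^N$. Consider the following events.
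\begin{itemize}
\item[(1)] At most $H$ steps of level $k$ occur before $\sigma_{k+1}$.
\item[(2)] $y_1\ne y_2$.
\item[(3)] There is no $j\in[2N,H]$ with $y_{j-2l}=y_{j-2l-1}$ for all $l=0,\dots,N-1$.
\item[(4)] $g_j+\dots+g_{j+2N}\le1/10$ for all $j\le H$.
\end{itemize}
They fail with probabilities at most $k^{-2}$, $k^{-2}$, $Hk^{-2N}$ and $(H+1)e^{-2N}$, respectively. These bounds are summable in $k$. So a.s., (1)--(4) hold for all large $k$.

\smallskip
\emph{Step 4: the origin is avoided.} Assume (1)--(4). A coordinate of $X_n$ never exceeds the largest step made so far in that coordinate. So before $\sigma_{k+1}$, our two coordinates stay in $[0,5K]^2$. Let $x_j^-$ and $x_j^+$ be their values just before and after the step $y_j$. For $j\ge2$, and before $\sigma_{k+1}$, we claim:
\begin{equation}\label{eq:trap}
\text{if }\ \eta:=\|x_j^+\|_1+g_{j-1}<1,\ \text{ then }\ y_{j-1}=y_j\ \text{ and }\ \|x_{j-1}^-\|_1\le\eta.
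\end{equation}
Indeed, $x_{j-1}^+=y_j+z$ with $\|z\|_1\le\eta$, so both coordinates of $x_{j-1}^+$ exceed $K$. Both coordinates of $x_{j-1}^--y_{j-1}$ are at most $K$. Therefore $x_{j-1}^+=y_{j-1}-x_{j-1}^-$, that is,
$$
x_{j-1}^-=y_{j-1}-y_j-z.
$$
The left side is non-negative, and $y_{j-1}$ and $y_j$ have equal coordinate sums. Adding the two coordinates gives $\|x_{j-1}^-\|_1\le\eta$. Then $\|y_{j-1}-y_j\|_1\le2\eta<2$, which forces $y_{j-1}=y_j$. This proves \eqref{eq:trap}.

Suppose that at some time in $[\sigma_k,\sigma_{k+1})$ the two coordinates have norm at most $1/2$, and let $y_j$ be the latest step of level $k$. By (1), $j\le H$. We have $\|x_j^+\|_1\le1/2+g_j$, and in general $\|x_{l}^+\|_1\le\|x_{l+1}^-\|_1+g_{l}$. By (4), we can apply \eqref{eq:trap} to $j,j-2,j-4,\dots$, either $N$ times or until the indices are exhausted. If $j\ge2N$, this contradicts (3). If $j<2N$ is even, it contradicts (2). If $j<2N$ is odd, it gives $\|x_1^+\|_1<1$, whereas $\|x_1^+\|_1\ge9K-g_0$.

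Thus, a.s.\ for all large $k$, we have $\|X_n\|\ge\min_iu_{k,i}/4$ in the original units whenever $\sigma_k\le n<\sigma_{k+1}$. Hence $\|X_n\|\to\infty$.
\end{proof}

\section{Reflected and free coordinates}\label{sec:free}

For $d\ge2$, the estimate \eqref{eq:green} leaves room for a free coordinate.

\begin{pro}\label{pro:onefree}
Let $s=1$, and let the law of $Y_1$ be as in Theorem \ref{thm:main}(a). If $V_1$ is centred and has a finite moment of some order $\beta>1$, then $(X_n,Z_n)$ is recurrent.
\end{pro}

\begin{proof}
We may assume $\beta\le2$. Choose $\eta\in(1/\beta,1)$, and $M$ with $105/M<\min\{\beta\eta-1,\,1-\eta\}$. By the von Bahr--Esseen inequality, $\Ex(|Z_n|^\beta)=O(n)$, so $\sum_{n\le2N}\Prob[|Z_n|>N^\eta]=O(N^{2-\beta\eta})$. Hence \eqref{eq:green} remains true, up to a factor $1/2$, if we add the condition $|Z_n|\le N^\eta$. By \eqref{eq:max}, $G(2a)\ge cN^{1-\eta-105/M}$ for some $c>0$ and infinitely many $N$.
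\end{proof}

For $d\le1$, the next two theorems decide recurrence completely. In the construction of \S\ref{sec:stacks} with $x=0$, call a pair $(m,n)$ \emph{$a$-close} if $|S'_{m,1}-S''_{n,1}|\le a$ and $\|Z'_m+Z''_n\|\le a$.

\begin{thm}\label{thm:delete}
Assume \eqref{eq:drift}, and let $\Ex(Y_{1,i}^+)<\infty$ for $i\ge2$. Then $(X_n,Z_n)$ is recurrent if and only if $(X_{n,1},Z_n)$ is recurrent. If also $\Ex(Y_{1,1}^+)<\infty$, then it is recurrent if and only if the random walk $(Z_n)$ is recurrent.
\end{thm}

\begin{proof}
Necessity is clear. Suppose that $(X_{n,1},Z_n)$ is recurrent. Then for some $a$, there are a.s.\ infinitely many $a$-close pairs. By the law of large numbers, there are $c_i>0$ and $b\ge a$ such that $(Y_k)_{k\ge1}$ is regular with positive probability. Put $L=2b/c_1$. For large $b'$, with positive probability the sequence is regular and $\|V_k\|\le b'$ for all $k\le L$. Call a sequence of steps with these two properties \emph{admissible}.

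Reversing the first $m$ and $n$ vectors of the two stacks changes neither their law nor the closeness of $(m,n)$. Therefore
$$
\begin{aligned}
\sum_{m,n}\Prob[&(m,n)\text{ is $a$-close and both reversed segments are admissible}]\\
&\ge\Ex\bigl(\#\{a\text{-close pairs}\}\,;\ \text{both infinite stacks are admissible}\bigr)=\infty.
\end{aligned}
$$
By Lemma \ref{lem:merge}, each pair counted on the left yields a time $T$ at which $X_T$ lies in a fixed ball and $\|Z_T\|\le a+Lb'$. Each $T$ arises from at most $2L+1$ pairs. So $G(a')=\infty$ for some $a'$.

For the second statement, insert a new first reflecting coordinate with constant step $1$. It only takes the values $0$ and $1$, and the first statement applies.
\end{proof}

Now let $r=1$, with no assumption on the drift. If $\limsup S_n=\infty$ a.s.\ fails, then $S_n\to-\infty$, and the process is transient by \eqref{eq:bounds}. Otherwise the strict ascending ladder epochs $\ell(1)<\ell(2)<\dots$ of $(S_n)$ are finite, and we set
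$$
\varphi(t,\theta)=\Ex\exp\bigl(it\,S_{\ell(1)}+i\langle\theta,Z_{\ell(1)}\rangle\bigr).
$$
For $Y_1>0$, this is just the characteristic function of $\mu$. In the lattice case with $s=0$, the following criterion is in essence due to Kemperman \cite{Ke}.

\begin{thm}\label{thm:criterion}
Let $r=1$, $s\ge0$ and $\limsup S_n=\infty$ a.s. Then $(X_n,Z_n)$ is recurrent if and only if
\begin{equation}\label{eq:criterion}
\sup_{0<\rho<1}\int_{[-1,1]^{1+s}}\RE\frac1{1-\rho\,\varphi(t,\theta)}\;\RE\frac1{1-\rho\,\varphi(-t,\theta)}\,dt\,d\theta=\infty.
\end{equation}
\end{thm}

\begin{proof}
\emph{Step 1.} No reflection occurs strictly between ladder epochs. So $(X_{\ell(k)},Z_{\ell(k)})$ is the process \eqref{eq:process} with steps distributed as $(S_{\ell(1)},Z_{\ell(1)})$. When $(X_n,Z_n)\in B_a$, the walk $S_n$ is within distance $a$ of its running maximum, by \eqref{eq:bounds}. With probability bounded below, a ladder epoch then follows after boundedly many bounded steps. Hence the embedded process is recurrent if and only if the original one is, and we may assume $Y_1>0$.

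\smallskip
\emph{Step 2.} Let $Q$ be the sum over $m,n\ge0$ of the laws of $(S'_m-S''_n,\,Z'_m+Z''_n)$. Thus $Q(B_a)$ is the expected number of $a$-close pairs. Let $U(a)=\sum_j\Prob[S_j\le a]<\infty$. We claim that
$$
G(a)\le Q(B_a)\le2\,U(a)\,G(2a).
$$
The first inequality is clear. For the second, let $(m,n)$ be $a$-close, and let $T$ be the first time when the rule asks for $Y'_{m+1}$ or $Y''_{n+1}$. In the first case the counters are at some $(m,n-j)$, and $0\le W\le a-(S''_n-S''_{n-j})$. The second case is symmetric. In either case $X_T\le a$, and the next $j$ unread vectors of one of the stacks have a sum $(y,z)$ with $y\le a$ and $\|Z_T+z\|\le a$. The pair $(m,n)$ is determined by $T$, $j$ and that stack. At each fixed time, the unread vectors are independent of the past. Summing first over the time, with the help of \eqref{eq:max}, and then over $j$ and the two stacks, we obtain the claim.

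\smallskip
\emph{Step 3.} Let $\nu_\rho$ be the sum over $n\ge0$ of $\rho^n$ times the laws of $(S_n,Z_n)$ and of $-(S_n,Z_n)$. Let $Q_\rho$ be the convolution of $\nu_\rho$ with its image under $(y,z)\mapsto(-y,z)$. Its Fourier transform is four times the integrand in \eqref{eq:criterion}, hence non-negative. As in {\sc Chung and Fuchs}~\cite{CF}, Parseval's formula with Fej\'er kernels gives
$$
C_a^{-1}\,\sup_wQ_\rho(w+B_a)\le\int_{[-1,1]^{1+s}}\widehat Q_\rho\le C_a\,Q_\rho(B_a),
$$
with $C_a$ independent of $\rho$. As $\rho\uparrow1$, the measure $Q_\rho$ increases to the sum of $Q$, its mirror image, and two measures in which the first coordinate is $\pm(S'_m+S''_n)$. Each of the last two gives $B_a$ a mass of at most $U(a)^2$. So \eqref{eq:criterion} fails if and only if $Q(B_a)<\infty$ for all $a$. By Step 2, this is equivalent to transience.
\end{proof}

The proof also shows that in the transient case
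\begin{equation}\label{eq:Qbound}
\sup_wQ(w+B_1)<\infty,
\end{equation}
where $Q$ is formed with the ladder steps. This leads to explicit conditions.

\begin{cor}\label{cor:explicit}
Let $r=s=1$. The process is recurrent in each of the following cases.
\\[3pt]
\emph{(a)} $\Ex(Y_1^-)<\Ex(Y_1^+)$, $\Ex\bigl((Y_1^+)^\alpha\bigr)<\infty$, $\Ex(V_1)=0$ and $\Ex(|V_1|^\beta)<\infty$, where $0<\alpha<1<\beta\le2$ and $1/\alpha+1/\beta\le2$. The last inequality cannot be relaxed.
\\[3pt]
\emph{(b)} $(Y_1,V_1)$ is centred, with a finite, non-singular covariance matrix.
\end{cor}

\begin{proof}
Suppose that the process is transient, so that \eqref{eq:Qbound} holds.

(a) Here $\ell(N)/N$ has a finite limit. By the Marcinkiewicz--Zygmund law, $S_{\ell(N)}=o(N^{1/\alpha})$ a.s. By the same law, or by Kolmogorov's inequality if $\beta=2$, the variables $N^{-1/\beta}\max_{k\le N}|Z_{\ell(k)}|$ are tight. So the pairs $m,n\le N$ give $Q$-mass at least $N^2/2$ to a rectangle with sides $o(N^{1/\alpha})$ and $O(N^{1/\beta})$. This contradicts \eqref{eq:Qbound}.

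If $1/\alpha+1/\beta>2$, let $Y_1$ be positive $\alpha'$-stable and $V_1$ independent and symmetric $\beta'$-stable. Take $\alpha'$ slightly larger than $\alpha$, and $\beta'$ slightly larger than $\beta$ (or $\beta'=2$ if $\beta=2$). The moment conditions hold. The integrand in \eqref{eq:criterion} is at most $C(|t|^{\alpha'}+|\theta|^{\beta'})^{-2}$, which is integrable because $1/\alpha'+1/\beta'>2$.

(b) The ladder heights have a finite mean $h$. By Donsker's theorem, $(S_{\ell(n)},Z_{\ell(n)})/n$ converges in law to $(h,\xi)$, the position of a planar Brownian motion when its first coordinate hits $h$. Here $\xi$ has a non-degenerate, possibly shifted Cauchy law. Fix $T>1$ and count only the pairs $N\le m,n\le TN$. By Fatou's lemma and the stability of $\xi$,
$$
\liminf_{N\to\infty}\frac{Q(B_N)}{N^2}\ge\iint_{u,v\in[1,T],\ h|u-v|<1}\Prob\bigl[(u+v)|\xi|<1\bigr]\,du\,dv.
$$
The right side grows like $\log T$, again contradicting \eqref{eq:Qbound}.
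\end{proof}

Theorem \ref{thm:delete} suggests that positive recurrent coordinates can always be discarded. This is not so when the first coordinate is centred.

\begin{exa}\label{ex:centred}
Let $r=2$, $s=0$ and $t_k=2^{8^k}$. For $k\ge1$, a step has level $k$ and equals $(t_k^{16},-t_k^{27})$ with probability $t_k^{-28}$. Otherwise it has level $0$ and equals $(-c,1)$, with $c$ chosen so that $\Ex(Y_{1,1})=0$. The second coordinate has a finite positive mean, so it is positive recurrent. The first has a finite moment of order $3/2$, so it is null recurrent \cite[(3.12)]{KW}.

Fix $a>0$. By \eqref{eq:bounds} and time reversal, $\Prob[\|X_n\|\le a]$ is at most
$$
\pi(n)=\Prob[S_{j,i}\ge-a\text{ for all }j\le n\text{ and }i=1,2].
$$
Let $k$ be large and $n_k=t_k^{27}/2$. On the event defining $\pi(n_k)$, the second coordinate rules out steps of level $\ge k$. On the lower levels we have $|Y_{1,1}|\le t_k^2$, and
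$$
\Ex(Y_{1,1}\,;\,\lev<k)\le-t_k^{-12},\qquad\Ex(Y_{1,1}^2\,;\,\lev<k)\le t_k^2.
$$
With $\theta=t_k^{-14}/2$, this gives $\Ex(e^{\theta Y_{1,1}};\,\lev<k)\le1-t_k^{-26}/4$, whence $\pi(n_k)\le e^{a-t_k/8}$. Since $\pi$ decreases and $n_{k+1}\le t_k^{216}$, we get $\sum_n\pi(n)<\infty$. The walk is transient.\qed
\end{exa}

Two questions remain open. For $d\ge2$, Theorem \ref{thm:main} gives the optimal logarithmic moment, but not a condition which is necessary for each individual law. And it would be good to have a criterion for several reflecting coordinates when some of them are centred with infinite variance, as in the last example.

\end{document}
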